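\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\bo}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DA}{\Delta^{\mathcal A}_p}
\newcommand{\lA}{\lambda^{\mathcal A}_{1,p}}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Symmetry of positive solutions for affine $p$-Laplace equations involving general nonlinearities
\footnote{2020 Mathematics Subject Classification: 35B06; 35J92; 35N25; 52A40}
\footnote{Key words: affine $p$-Laplace operator, Gidas-Ni-Nirenberg theorem, Serrin problem, affine Brezis-Nirenberg problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\vspace{0.2cm}
\noindent{\bf Abstract}
We prove the symmetry theorems of Gidas-Ni-Nirenberg and of Serrin for the nonlocal affine $p$-Laplace operator $\DA$, for all $p>1$ and general nonlinearities. Under mild conditions on $f$, positive solutions of $\DA u=f(u)$ in an ellipsoid or in $\R^n$ are affine images of radial functions, and in other domains they inherit the affine Steiner symmetries. For every continuous $f$, the overdetermined problem is solvable only in ellipsoids, with no boundary regularity assumed. We deduce uniqueness for the affine Lane-Emden and Brezis-Nirenberg problems in ellipsoids. We also answer a question of Leite and Montenegro: positive solutions above the principal affine eigenvalue do not exist in ellipsoids, but they do exist in some smooth star-shaped domains.
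\vspace{0.3cm}\hrule

\section{Introduction and main results}

The sharp Sobolev inequality remains true when the $L^p$ norm of the gradient is replaced by a smaller, affine invariant quantity. This was discovered by Zhang \cite{Z} for $p=1$ and by Lutwak, Yang and Zhang \cite{LYZ2} for $1<p<n$. With $p^*=\frac{np}{n-p}$, their inequality is
\begin{equation}\label{ASob}
\Vert u\Vert_{p^*}\leq K_{n,p}\,\E_p(u),
\end{equation}
where $K_{n,p}$ is the best constant and
\[
\E_p(u)=\alpha_{n,p}\left(\int_{\s^{n-1}}\Psi_u(\xi)^{-\frac np}\,d\sigma(\xi)\right)^{-\frac1n},\qquad \Psi_u(\xi)=\int|\nabla u\cdot\xi|^p\,dx .
\]
The constant $\alpha_{n,p}$ is chosen so that $\E_p(u)=\Vert\nabla u\Vert_p$ for radial $u$.

The first variation of this energy is the affine $p$-Laplace operator of Haddad, Jim\'enez and Montenegro \cite{HJM} (see \cite{ST} for $p=2$):
\[
\DA u=-{\rm div}\left(H_u^{p-1}(\nabla u)\nabla H_u(\nabla u)\right),
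\]
\[
H_u^p(\zeta)=\alpha_{n,p}^{-n}\,\E_p^{n+p}(u)\int_{\s^{n-1}}\Psi_u(\xi)^{-\frac{n+p}p}|\xi\cdot\zeta|^p\,d\sigma(\xi).
\]
It is an anisotropic $p$-Laplacian whose norm $H_u$ depends on the whole function $u$. It commutes with volume preserving affine maps, and on radial functions it reduces to $\Delta_pu=-{\rm div}(|\nabla u|^{p-2}\nabla u)$.

Leite and Montenegro \cite{LM} studied the affine Lane-Emden and Brezis-Nirenberg problems
\begin{equation}\label{BN}
\DA u=u^{q-1}+\lambda u^{p-1}\ \ {\rm in}\ \Omega,\qquad u=0\ \ {\rm on}\ \partial\Omega,
\end{equation}
where $1<p<n$ and $p<q\leq p^*$. They constructed positive least energy solutions for $\lambda$ in suitable ranges below the principal eigenvalue
\[
\lA(\Omega)=\inf\{\E_p^p(u):\ u\in W^{1,p}_0(\Omega),\ \Vert u\Vert_p=1\},
\]
and asked whether, as for $\Delta_p$, there is no positive solution when $\lambda\geq\lA(\Omega)$. Such a question concerns solutions that minimize nothing, so the affine P\'olya-Szeg\"o principle does not apply to them, even in a ball.

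Our aim is to determine the symmetry of all solutions of
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
\DA u&=&f(u)&{\rm in}\ \Omega,\\
u&>&0&{\rm in}\ \Omega,\\
u&=&0&{\rm on}\ \partial\Omega.
\end{array}\right.
\end{equation}
Unless stated otherwise, $n\geq2$, $1<p<\infty$ and $f$ is continuous on $[0,\infty)$. Equations hold in the weak sense, and domains are connected. We say that $u$ is \emph{ellipsoidal} if $u(x)=U(|T(x-x_0)|)$ for some $T\in SL(n)$, $x_0\in\R^n$ and some function $U$ that is strictly decreasing where it is positive. Several statements use the condition
\begin{equation}\label{F}
\text{if $c>0$ and $f(c)=0$, then $(c-\tau)f(\tau)\leq C|\tau-c|^p$ for $\tau$ near $c$.}\tag{F}
\end{equation}
It holds if $f>0$ on $(0,\infty)$, if $f$ is locally Lipschitz and $p\leq2$, and for the nonlinearity in \eqref{BN} with any $\lambda\in\R$.

\begin{teor}\label{T1}
Let $\Omega$ be a ball and let $u\in C^1(\overline\Omega)$ solve \eqref{P}. Then $H_u$ is the Euclidean norm, so that $\Delta_pu=f(u)$. If \eqref{F} holds, then $u$ is radial and strictly decreasing.
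\end{teor}

By affine invariance, this theorem covers all ellipsoids. The next one needs only one symmetry of the domain, which may be oblique.

\begin{teor}\label{T2}
Let $\Omega$ be a bounded $C^{2,\alpha}$ domain that is convex in a direction $e$, and assume that the midpoints of its chords parallel to $e$ lie on a hyperplane. Let $f$ be positive and locally Lipschitz on $(0,\infty)$, with $\tau f'(\tau)$ bounded above near $0$. Then, on each of these chords, every solution $u\in C^1(\overline\Omega)$ of \eqref{P} is symmetric about the midpoint and nonincreasing away from it.
\end{teor}

\begin{teor}\label{T3}
Assume \eqref{F}. Let $u\in C^1(\R^n)$ be a positive solution of $\DA u=f(u)$ in $\R^n$ that tends to $0$ at infinity, with $\nabla u\in L^p(\R^n)$ and $f^+(u)\in L^1(\R^n)$. Then $u$ is ellipsoidal.
\end{teor}

The condition on $f^+(u)$ is automatic when $f\leq0$ near $0$.

\begin{teor}\label{T4}
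Let $\Omega$ be any bounded domain and let $u\in C^1(\Omega)\cap C(\overline\Omega)$, with $\nabla u\in L^p(\Omega)$, solve \eqref{P}. If $H_u(\nabla u(x))$ tends to a constant as $x\to\partial\Omega$, then $\Omega$ is an ellipsoid. If \eqref{F} holds, then $u$ is also ellipsoidal.
\end{teor}

Combined with known results on radial solutions, these theorems give uniqueness.

\begin{cor}\label{C1}
Let $\Omega$ be an ellipsoid, $1<p<n$ and $p<q\leq p^*$. Then every positive solution of \eqref{BN} is ellipsoidal. There is at most one for $\lambda\geq0$, and there is none for $\lambda\geq\lA(\Omega)$.
\end{cor}

\begin{cor}\label{C2}
Let $1<p<n$ and $p<q<p^*$. Up to volume preserving affine maps, $\DA u+u^{p-1}=u^{q-1}$ has at most one positive solution in $C^1(\R^n)\cap W^{1,p}(\R^n)$ that tends to $0$ at infinity.
\end{cor}

In general domains, the answer to the question of Leite and Montenegro is negative.

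\begin{teor}\label{T5}
Let $1<p<n$, $p<q\leq p^*$ and $M>1$. There is a smooth bounded star-shaped domain $\Omega$ in which \eqref{BN} has a positive $C^1$ solution for some $\lambda\geq M\lA(\Omega)$. If $q<p^*$ or $n\geq p^2$, then $\Omega$ can be chosen so that there is such a solution for every $\lambda\in[\lA(\Omega),M\lA(\Omega)]$.
\end{teor}

A companion question in \cite{LM}, on nontrivial solutions for general $\lambda>\lA(\Omega)$ in a given domain, is not treated here.

For the Laplacian, Theorems \ref{T1}--\ref{T4} go back to Serrin \cite{S} and to Gidas, Ni and Nirenberg \cite{GNN}. For $\Delta_p$, see \cite{DP,DS}, where moving planes are used, and \cite{B1,B2,BH}, where the tool is continuous Steiner symmetrization. For $\DA$, the closest results concern two particular nonlinearities. Frank, Li and Yang \cite{FLY} classified the positive finite energy solutions in $\R^n$ for $f(u)=u^{p^*-1}$. Dai and Wang \cite{DW2} proved Theorem \ref{T4} for $f=1$ in $C^{2,\alpha}$ domains. In both works, an existing anisotropic classification first shows that the level sets of $u$ are dilates of one convex body. What remains is the fixed point problem of \cite{LYZ1} for the $L^p$ centroid body of the polar $L^p$ projection body. That problem was solved in \cite{DW1} (see also \cite{LX,FLY}), following the use of continuous Steiner symmetrization by Milman, Shabelman and Yehudayoff \cite{MSY}. This route is not available for the Dirichlet problem, where the domain has no a priori relation to $H_u$ and the level sets are not known to be convex.

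The main obstacle is that $H_u$ is not known to have any reflection symmetry. Planes cannot be moved, and Steiner symmetrization may increase $\int H_u^p(\nabla\,\cdot\,)$. We instead compare the gradients of $u$ at the two ends of each chord of each superlevel set, and prove two opposite integral inequalities. The first (Proposition \ref{P2}) holds for every function when the norm is $H_u$. It is an infinitesimal form, with an exact remainder, of the convexity argument of \cite{LYZ1,DW1}. The second (Proposition \ref{P5}) holds for solutions, whether or not the norm has any symmetry. Following Brock \cite{B2}, we obtain it by testing the equation against a continuous rearrangement. The rearrangement used here is one-sided and comes from the rising sun lemma of F. Riesz. Its advantage is that collisions of chords cannot increase a convex energy. Equality in both inequalities forces $H_u$ and $\nabla u$ to be symmetric.

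Section 2 contains the first inequality and Section 3 the second. The symmetry theorems are proved in Section 4, and the remaining results in Section 5.

\section{Brief summary on the geometric setting}

Let $\bo$ be the unit ball and $\omega_n$ its volume. For an origin-symmetric convex body $L$ of volume $\omega_n$, set
\[
\Phi_L(\zeta)=\gamma\int_L|\zeta\cdot\xi|^p\,d\xi,\qquad\gamma^{-1}=\int_{\bo}|\xi_1|^p\,d\xi .
\]
This function is convex, $C^1$ and $p$-homogeneous, and $\Phi_{\bo}(\zeta)=|\zeta|^p$. Let $L_u$ be the sublevel set of $\Psi_u$ that has volume $\omega_n$.

\begin{propo}\label{P1}
Assume that $\nabla u\in L^p$ and that $\Psi_u(\xi)>0$ for $\xi\neq0$. Then $H_u^p=\Phi_{L_u}$. Moreover, $\int\Phi_L(\nabla u)\,dx\geq\E_p^p(u)$, with equality if and only if $L=L_u$.
\end{propo}

\begin{proof}
The radial function of $L_u$ is $(n\omega_n)^{1/n}\alpha_{n,p}^{-1}\E_p(u)\Psi_u^{-1/p}$, and the normalization of $\alpha_{n,p}$ means that $\gamma/(n+p)=\alpha_{n,p}^p(n\omega_n)^{-(n+p)/n}$. Polar coordinates give $H_u^p=\Phi_{L_u}$ and $\int H_u^p(\nabla u)\,dx=\E_p^p(u)$. Finally, $\int\Phi_L(\nabla u)\,dx=\gamma\int_L\Psi_u\,d\xi$, and among bodies of given volume this is minimized only by a sublevel set of $\Psi_u$.
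\end{proof}

We also use that $H_u^p\in C^2(\R^n\setminus\{0\})$, with the eigenvalues of its Hessian at $\zeta$ bounded above and below by positive multiples of $|\zeta|^{p-2}$; see \cite{HJM} and \cite[Section 3]{LM}.

A function $u:\R^n\to[0,\infty)$ will be called \emph{admissible} if it is continuous and nonzero, tends to $0$ at infinity, is $C^1$ in $\Omega=\{u>0\}$, and $\nabla u\in L^p(\Omega)$. Then $\Psi_u(\xi)>0$ for $\xi\neq0$. The solutions in Theorems \ref{T1}--\ref{T4}, extended by zero, are admissible.

Fix a unit vector $e$, choose orthogonal coordinates with $e=e_n$, and write $x=(y,s)\in\R^{n-1}\times\R$. Let $x\in\Omega$. If $u_s(x)\neq0$, then $s$ is an endpoint of exactly one component of $\{u(y,\cdot)>u(x)\}$. We call the other endpoint $s^*$ and put $x^*=(y,s^*)$. If $u_s(x)=0$, we put $x^*=x$. Throughout the paper,
\[
Q=\nabla u(x),\qquad P=\nabla u(x^*),\qquad Q'=Q-Q_ne .
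\]

A pair $(y,c)$ with $c>0$ is \emph{regular} if $c$ is not a critical value of $u(y,\cdot)$. Regular pairs form an open set and, by Sard's theorem in one variable, $(y,c)$ is regular for every $y$ and almost every $c$. For a regular pair, $\{u(y,\cdot)>c\}$ consists of finitely many \emph{chords} $(a_j,b_j)$ with disjoint closures, and the endpoints are locally $C^1$ functions of $(y,c)$. The area formula reads
\begin{equation}\label{area}
\int_\Omega g\,|u_s|\,dx=\iint\sum_j\big(g(y,a_j)+g(y,b_j)\big)\,dy\,dc .
\end{equation}
In particular, $(y,u(x))$ is regular for almost every $x$ with $u_s(x)\neq0$, and
\begin{equation}\label{inv}
\int_\Omega g(x^*)\,|u_s|\,dx=\int_\Omega g\,|u_s|\,dx,\qquad\int_\Omega g(x^*)\,u_s\,dx=-\int_\Omega g\,u_s\,dx
\end{equation}
whenever $gu_s$ is integrable.

Given $\Phi=\Phi_L$, let
\[
D(P,Z)=\Phi(Z)-\Phi(P)-\nabla\Phi(P)\cdot(Z-P)\geq0 .
\]
Note that $D(Q,Q')\leq C|Q|^p$ is integrable.

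\begin{propo}\label{P2}
Let $u$ be admissible and $\Phi=H_u^p$. Then
\begin{equation}\label{first}
\int_\Omega D(P,Q')\,dx\geq\int_\Omega D(Q,Q')\,dx .
\end{equation}
If equality holds, then there is a linear map $R_e$, with $R_ee=-e$ and $R_e\xi-\xi$ parallel to $e$ for all $\xi$, such that
\begin{equation}\label{refl}
R_eL_u=L_u\qquad\text{and}\qquad\nabla u(x^*)=R_e^T\nabla u(x)\quad\text{whenever }\nabla u(x)\cdot e\neq0 .
\end{equation}
\end{propo}

\begin{proof}
The function $\Psi_u$ is $C^1$, strictly convex and coercive. For $\xi=(z,r)$, let $\xi^*=(z,r^*)$ be the other point of the line $\xi+\R e$ at which $\Psi_u$ has the same value, with $\xi^*=\xi$ at the minimum point. The map $\xi\mapsto\xi^*$ is a continuous homogeneous involution that preserves $L_u$, and $e^*=-e$. On each chord of $L_u$ parallel to $e$, the sum $r+r^*$ is a continuous function of $\Psi_u$, and $\Psi_u$ has the same value at both ends. Hence
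\begin{equation}\label{zero}
\int_{L_u}(r+r^*)\,\partial_n\Psi_u(\xi)\,d\xi=0 .
\end{equation}

Put $\phi(a)=|a|^p$ and $d(a,b)=\phi(b)-\phi(a)-\phi'(a)(b-a)$, which is positive unless $a=b$. Then $D(P,Z)=\gamma\int_{L_u}d(P\cdot\xi,Z\cdot\xi)\,d\xi$. Since $Q\cdot\xi=Q'\cdot\xi+Q_nr$ and $Q\cdot\xi^*=Q'\cdot\xi+Q_nr^*$, we have
\begin{align*}
d(P\cdot\xi,Q\cdot\xi^*)={}&d(P\cdot\xi,Q'\cdot\xi)-d(Q\cdot\xi,Q'\cdot\xi)\\
&+\big[\phi(Q\cdot\xi^*)-\phi(Q\cdot\xi)\big]+\big[\phi'(Q\cdot\xi)Q_nr-\phi'(P\cdot\xi)Q_nr^*\big].
\end{align*}
Both brackets are integrable on $\Omega\times L_u$, by \eqref{inv}. The integral in $x$ of the first is $\Psi_u(\xi^*)-\Psi_u(\xi)=0$. By \eqref{inv}, that of the second is $(r+r^*)\partial_n\Psi_u(\xi)$. Using \eqref{zero}, we obtain
\[
\int_\Omega\big(D(P,Q')-D(Q,Q')\big)\,dx=\gamma\int_\Omega\int_{L_u}d(P\cdot\xi,Q\cdot\xi^*)\,d\xi\,dx\geq0 .
\]

If equality holds, then for almost every $x$ we have $P\cdot\xi=Q\cdot\xi^*$ for all $\xi$. One such $x$ with $Q_n\neq0$ shows that $r^*$ is linear in $\xi$. Thus $\xi^*=R_e\xi$ with $R_e$ as stated, and $P=R_e^TQ$ almost everywhere. By continuity, this relation holds at the ends of every chord of a regular pair. Finally, let $u_s(x)\neq0$ and take $c_k\downarrow u(x)$ with $(y,c_k)$ regular. The chord at level $c_k$ that has an end near $s$ converges to the interval between $s$ and $s^*$. So the relation holds at $x$ too.
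\end{proof}

\section{Some properties of positive solutions}

In this section $\Phi=\Phi_L$, where $L$ is arbitrary and unrelated to $u$. We prove the reverse of \eqref{first} for solutions of
\begin{equation}\label{aniso}
-{\rm div}\,\nabla\Phi(\nabla u)=p\,f(u)\quad{\rm in}\ \Omega=\{u>0\}.
\end{equation}
For $L=L_u$, this is the equation $\DA u=f(u)$.

We first define the rearrangement. Fix $\ell>0$ and $0<t<1/2$, and set
\[
\chi(s)=\ell\tanh(s/\ell),\qquad\varphi(s)=s-t\chi(s),
\]
so that $1/2<\varphi'<1$. For a bounded open set $E\subset\R$, let
\[
\widehat E=\{r:\ |E\cap(r,r')|>\varphi(r')-\varphi(r)\text{ for some }r'>r\},\qquad E^t=\varphi(\widehat E).
\]
The set $\widehat E$ is open and contains $E$. The operation is monotone and commutes with increasing unions. It has three further properties.

\begin{itemize}
\item[(i)] \emph{$E^t$ lies within distance $3t\ell$ of $E$.} Indeed, if $r$ and $r'$ are as in the definition, then $(r,r')$ meets $E$ and $|(r,r')\setminus E|<2t\ell$.

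\item[(ii)] \emph{If $E+(-\rho,\rho)\subset F$, then $\widehat E+(-\rho,\rho)\subset\widehat F$.} Take $r$ and $r'$ as in the definition, and $|\tilde r-r|<\rho$. We may assume that $\tilde r\notin F$. Then $r_0=\inf(E\cap(r,r'))\geq\tilde r+\rho$ and $(r_0-\rho,r_0)\subset F$. So $|F\cap(\tilde r,r')|\geq\rho+|E\cap(r,r')|>\varphi(r')-\varphi(\tilde r)$.

\item[(iii)] \emph{Let $E$ be a finite union of intervals $(a_j,b_j)$ with disjoint closures, and put $\tilde a_j=a_j-t\chi(b_j)$ and $\tilde b_j=b_j-t\chi(b_j)$. Then the intervals split into consecutive blocks $I$, and the components of $E^t$ are the intervals $(A_I,B_I)$ with}
\begin{equation}\label{block}
B_I=\tilde b_m,\qquad A_I=\sum_{j\in I}\tilde a_j-\sum_{j\in I\setminus\{m\}}\tilde b_j,
\end{equation}
\emph{where $m$ is the last index of $I$. In particular, $|E^t|=|E|$.} To see this, let $\Lambda(r)=|E\cap(-\infty,r)|-\varphi(r)$. This function increases strictly on each $(a_j,b_j)$ and decreases strictly elsewhere, and $\widehat E$ is the set where $\Lambda(r)<\sup_{r'>r}\Lambda(r')$. By the rising sun lemma, $\Lambda$ has equal values at the two ends of a component of $\widehat E$, and the right end is a local maximum point, hence some $b_m$. The image of this component therefore ends at $\varphi(b_m)$ and has length $\sum_{j\in I}(b_j-a_j)$, which is \eqref{block}.
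\end{itemize}

For a nonnegative Lipschitz function $v$ of compact support, define $v^t$ by
\[
\{v^t(y,\cdot)>c\}=\{v(y,\cdot)>c\}^t,\qquad c\geq0 .
\]
By monotonicity, this map is a contraction in the uniform norm on each line. Hence $v^t$ is Lipschitz in $y$, and by (ii) it is Lipschitz in $s$.

Let $G(\zeta,\alpha)=\alpha\Phi(\zeta/\alpha)$ for $\zeta\in\R^n$ and $\alpha>0$. This function is convex and $1$-homogeneous, hence subadditive. At the right end $x$ of a chord of a regular pair, put $\tau=t\chi'(s)$, $\theta=|Q_n|/|P_n|$ and
\begin{align*}
X_t&=G(Q-\tau Q',1-\tau)+\tau\Phi(Q')-\Phi(Q),\\
Y_t&=\theta\Phi(P)+\tau\Phi(Q')-G(\theta P+\tau Q',\theta+\tau).
\end{align*}
Then $Y_t\geq0$ and, as $t\to0$,
\begin{equation}\label{XY}
X_t/t\to\chi'(s)D(Q,Q'),\qquad Y_t/t\to\chi'(s)D(P,Q').
\end{equation}
The first limit is uniform for bounded $Q$.

\begin{propo}\label{P3}
Let $v$ be an admissible Lipschitz function of compact support, with $v_s\neq0$ almost everywhere in $\{v>0\}$. Let $\eta\geq0$ be continuous. Then, with $X_t$ and $Y_t$ computed for $v$,
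\[
\int\eta(v^t)\Phi(\nabla v^t)\,dx\leq\int\eta(v)\Phi(\nabla v)\,dx+\int_{\{v_s<0\}}\eta(v)(X_t-Y_t)\,dx .
\]
\end{propo}

\begin{proof}
For a function $a(y,c)$, write $\nu(a)=(-\nabla_ya,1,\partial_ca)\in\R^n\times\R$. Consider a chord $(a,b)$ of a regular pair. Let $P$ and $Q$ be the gradients of $v$ at its left and right ends, and put $\alpha=1/|P_n|$ and $\beta=1/|Q_n|$. Implicit differentiation gives $\nu(a)=\alpha(P,1)$ and $-\nu(b)=\beta(Q,1)$. With $\tau=t\chi'(b)$, it follows that
\begin{equation}\label{normals}
\nu(\tilde a)=\alpha(P,1)+\tau\beta(Q',1),\qquad-\nu(\tilde b)=\beta(Q,1)-\tau\beta(Q',1).
\end{equation}
Both vectors have positive last coordinate.

Split the regular pairs into countably many measurable sets, on each of which the blocks in (iii) are fixed and the $a_j$, $b_j$ are restrictions of $C^1$ functions. There, \eqref{block} gives
\begin{equation}\label{sum}
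-\nu(B_I)=-\nu(\tilde b_m),\qquad\nu(A_I)=\sum_{j\in I}\nu(\tilde a_j)+\sum_{j\in I\setminus\{m\}}\big(-\nu(\tilde b_j)\big).
\end{equation}
In particular, $\partial_cA_I>0>\partial_cB_I$. So $(y,c)\mapsto(y,A_I)$ and $(y,c)\mapsto(y,B_I)$ are restrictions of local diffeomorphisms, and $v^t=c$ at the image points. Two image points can coincide only if $A_I=B_{I'}$ at the same pair $(y,c)$. This happens on a null set, since $\partial_c(A_I-B_{I'})>0$. By \eqref{area}, the images have total measure
\[
\iint\sum_I\partial_c(A_I-B_I)\,dy\,dc=\iint\sum_j\partial_c(a_j-b_j)\,dy\,dc=|\{v>0\}| .
\]
By (iii), this is also the measure of $\{v^t>0\}$, so the images cover almost all of that set. We differentiate the relations $v^t(y,A_I)=c=v^t(y,B_I)$ at density points and change variables. Using \eqref{sum} and the subadditivity of $G$, we find
\begin{align*}
\int\eta(v^t)\Phi(\nabla v^t)\,dx&=\iint\eta(c)\sum_I\big(G(\nu(A_I))+G(-\nu(B_I))\big)\,dy\,dc\\
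&\leq\iint\eta(c)\sum_j\big(G(\nu(\tilde a_j))+G(-\nu(\tilde b_j))\big)\,dy\,dc .
\end{align*}
By \eqref{normals}, the term of each chord equals $\alpha\Phi(P)+\beta\Phi(Q)+\beta(X_t-Y_t)$. Formula \eqref{area} concludes the proof.
\end{proof}

\begin{propo}\label{P4}
Let $u$ be an admissible solution of \eqref{aniso}, let $\eta\in C^1([0,\infty))$ be nonnegative and vanish near $0$, and let $\kappa\in\R$. Then
\begin{multline*}
\int_\Omega\eta(u)\chi'(s)\big(D(P,Q')-D(Q,Q')\big)\,dx\\
\leq(p-1)\int_\Omega\eta'(u)\big(\chi(s)+\chi(s^*)\big)\big(\Phi(\nabla u)-\kappa\big)u_s\,dx .
\end{multline*}
\end{propo}

\begin{proof}
Replacing $u$ by $(u-\varepsilon)^+$ for a small $\varepsilon$, and shifting $f$ and $\eta$, we may assume that $u$ is Lipschitz with compact support and that $\eta=0$ on $[0,\varepsilon]$. Let $K\subset\Omega$ be a compact neighborhood of $\{u\geq\varepsilon\}$, and let $N(c)=\int_0^c\eta$.

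Let $w\geq0$ be Lipschitz with $\{w>\varepsilon\}\subset K$. Convexity and homogeneity give $\Phi(\nabla w)\geq\nabla\Phi(\nabla u)\cdot\nabla w-(p-1)\Phi(\nabla u)$. Multiplying by $\eta(w)$ and testing \eqref{aniso} with $N(w)$, we get
\begin{equation}\label{cal}
\int\eta(w)\Phi(\nabla w)\,dx\geq J(w):=\int_K\big(pf(u)N(w)-(p-1)\Phi(\nabla u)\eta(w)\big)\,dx,
\end{equation}
with equality for $w=u$.

Choose $\delta_k\downarrow0$ such that $\{u_s=-\delta_k\}$ is a null set. Let $v_k=(u+\delta_k(s-s_0))^+$ in $\Omega$ and $v_k=0$ elsewhere, where $s_0>\sup_\Omega|s|$. Then $v_k\leq u$, and Proposition \ref{P3} applies to $v_k$ for large $k$. By (i), we may take $w=v_k^t$ in \eqref{cal} for all small $t$, independently of $k$.

Now let $k\to\infty$. We have $v_k^t\to u^t$ uniformly, and $\nabla v_k\to\nabla u$ uniformly on $K$. Since $X_t=0$ when $Q_n=0$, the expression $X_t\mathbf 1_{\{Q_n<0\}}$ is a continuous function of $(s,Q)$, so its integral converges. If $u_s(x)<0$ and $(y,u(x))$ is regular, then the points $x^*$ computed for $v_k$ converge to the one computed for $u$, and so do the values of $Y_t$. Fatou's lemma yields
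\begin{equation}\label{fixedt}
J(u^t)-J(u)\leq\int_{\{u_s<0\}}\eta(u)(X_t-Y_t)\,dx .
\end{equation}

Next, write $J(w)=\iint g(x,c)\mathbf 1_{\{w(x)>c\}}\,dx\,dc$ with
\[
g(x,c)=pf(u(x))\eta(c)-(p-1)\Phi(\nabla u(x))\eta'(c).
\]
Let $(y,c)$ be regular and $E=\{u(y,\cdot)>c\}$. By (i) and (iii), $E^t$ is the union of the intervals $(\tilde a_j,\tilde b_j)$ when $t$ is small. Hence
\[
\frac1t\left(\int_{E^t}g\,ds-\int_Eg\,ds\right)\to\sum_j\chi(b_j)\big(g(y,a_j,c)-g(y,b_j,c)\big).
\]
The terms containing $f$ cancel, because $u=c$ at both ends of a chord. Also, $|E^t\triangle E|=2|E^t\setminus E|$ is at most $12t\ell$ times the number of chords, and this number is integrable in $(y,c)$ by \eqref{area}. So dominated convergence applies. We divide \eqref{fixedt} by $t$ and let $t\to0$. By \eqref{area}, \eqref{XY} and Fatou's lemma,
\begin{multline*}
\int_{\{u_s<0\}}\eta(u)\chi'(s)\big(D(P,Q')-D(Q,Q')\big)\,dx\\
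\leq(p-1)\int_{\{u_s<0\}}\eta'(u)\chi(s)\big(\Phi(Q)-\Phi(P)\big)u_s\,dx .
\end{multline*}
Apply this to $u(y,-s)$ and the reflected body $L$. Since $\chi$ is odd, the result is the same inequality over $\{u_s>0\}$. We add the two inequalities, write $\Phi(Q)-\Phi(P)=(\Phi(Q)-\kappa)-(\Phi(P)-\kappa)$, and use \eqref{inv} on the term containing $\Phi(P)-\kappa$.
\end{proof}

\begin{propo}\label{P5}
Let $u$ be an admissible solution of \eqref{aniso} with $f^+(u)\in L^1(\Omega)$. Assume one of the following:
\begin{itemize}
\item[{\rm(a)}] $\Omega$ is a bounded $C^1$ domain, convex in the direction $e$ and symmetric about $\{s=0\}$, and $u\in C^1(\overline\Omega)$;
\item[{\rm(b)}] there is $\kappa\geq0$ such that $\sup_{\{0<u<\delta\}}|\Phi(\nabla u)-\kappa|\to0$ as $\delta\to0$.
\end{itemize}
Then
\[
\int_\Omega D(P,Q')\,dx\leq\int_\Omega D(Q,Q')\,dx .
\]
In particular, if $\Phi=H_u^p$, then \eqref{refl} holds.
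\end{propo}

\begin{proof}
Testing \eqref{aniso} with $\min\{(u-\varepsilon)^+,\delta\}$ and letting $\varepsilon\to0$ gives
\begin{equation}\label{layer}
\int_{\{0<u<\delta\}}\Phi(\nabla u)\,dx\leq\delta\int_\Omega f^+(u)\,dx .
\end{equation}
Put $\kappa=0$ in case (a). We claim that, uniformly on $\{0<u<\delta\}$ as $\delta\to0$,
\begin{equation}\label{small}
|\chi(s)+\chi(s^*)|\,|\Phi(\nabla u)-\kappa|\,|u_s|\leq o(1)\,\Phi(\nabla u).
\end{equation}
In case (b) this is clear: $u_s\to0$ if $\kappa=0$, while $u_s$ is bounded and $\Phi(\nabla u)\geq\kappa/2$ if $\kappa>0$.

In case (a), we have $|\chi(s)+\chi(s^*)|\leq|s+s^*|$. By compactness, it suffices to show that
\begin{equation}\label{mirror}
x_k\to(y,s)\in\partial\Omega\ \text{ and }\ u_s(y,s)\neq0\qquad\text{imply}\qquad x_k^*\to(y,-s).
\end{equation}
At such a point, $e$ is transversal to $\partial\Omega$. So the chords of $\Omega$ over points $y'$ near $y$ are $(-h(y'),h(y'))$, with $h$ continuous and $h(y)=|s|$. A limit point of $x_k^*$ is a zero of $u$ on $\{y\}\times[-|s|,|s|]$, hence one of $(y,\pm s)$. Rolle's theorem excludes $(y,s)$. This proves \eqref{mirror} and the claim.

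In Proposition \ref{P4}, take $\eta=1$ on $[\delta,\infty)$ with $0\leq\eta'\leq2/\delta$. By \eqref{layer} and \eqref{small}, the right-hand side tends to $0$ with $\delta$. We let $\delta\to0$ and then $\ell\to\infty$, so that $\eta(u)\chi'(s)\to1$. Fatou's lemma and the integrability of $D(Q,Q')$ give the inequality. The last assertion follows from Proposition \ref{P2}.
\end{proof}

\section{Proof of symmetry theorems}

We first describe the solutions that satisfy \eqref{refl} in all directions. Once $H_u$ is Euclidean, \eqref{refl} is Brock's local symmetry, and the decomposition into annuli below is due to him \cite{B2}. We include a direct proof. We use V\'azquez's form of the strong maximum principle and Hopf's lemma \cite{V}: a nonzero $C^1$ function $w\geq0$ with $\Delta_pw\geq-Cw^{p-1}$ in a domain is positive there, and $\nabla w\neq0$ at each boundary zero that has an interior tangent ball.

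\begin{propo}\label{P6}
Let $u$ be an admissible solution of $\DA u=f(u)$, with $\Omega=\{u>0\}$ connected, and assume that the conclusion of Proposition \ref{P2}, including \eqref{refl}, holds for every $e$. Then, after a change of variables in $SL(n)$, $H_u$ is the Euclidean norm. In these variables, $\Omega$ is a ball if it is bounded, and $u$ is radial and strictly decreasing about a point if \eqref{F} holds.
\end{propo}

\begin{proof}
The linear symmetries of $L_u$ form a compact group, which lies in $O(n)$ after a change of variables in $SL(n)$. The hypotheses are preserved by this change. Then each $R_e$ is the orthogonal reflection about $e^\perp$. These reflections generate $O(n)$, so $L_u$ is the unit ball, $H_u=|\cdot|$ and $\Delta_pu=f(u)$.

Let $x\in\Omega$, with $g=\nabla u(x)\neq0$ and $c=u(x)$. For $e$ in the hemisphere $\{g\cdot e>0\}$, write $x^*=x+l(e)e$. By \eqref{refl}, $\nabla u(x^*)\cdot e=-g\cdot e\neq0$, so $l$ is $C^1$. Differentiating $u(x+l(e)e)=c$ along a curve in the hemisphere gives
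\[
0=R_eg\cdot(\dot l\,e+l\,\dot e)=-\dot l\,(g\cdot e)+l\,(g\cdot\dot e).
\]
Thus $l(e)$ is a constant multiple of $g\cdot e$, and the open segments from $x$ to $x^*$ fill a ball. We have $u>c$ in this ball, while $u=c$ and $|\nabla u|=|g|$ on its boundary $S$.

Fix $x_0\in\Omega$ and a ray from $x_0$. For almost every $c\in(0,u(x_0))$, the first point of the ray at which $u=c$ is not critical. So the component of $\{u>c\}$ containing $x_0$ is a ball. These components increase to $\Omega$, which is therefore a ball if it is bounded.

Return to the sphere $S$. The nearby level sets are graphs over $S$, hence spheres of the same kind. The one at level $c'$ lies at distance $|c'-c|/|g|+o(|c'-c|)$ from $S$, uniformly. So the center has zero derivative with respect to the level, and $u$ is radial near $S$. It follows that each component of $\{x\in\Omega:\nabla u(x)\neq0\}$ is an annulus $\{r_1<|x-z|<r_2\}$, with $0\leq r_1<r_2\leq\infty$, on which $u=U(|x-z|)$ and $U'<0$. Moreover, $u\geq U(r_1)$ in the inner ball, and $\nabla u=0$ on each boundary sphere on which $u>0$.

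Now assume \eqref{F}. Suppose that $r_1>0$, and let $c=U(r_1)$. If $f(c)\leq0$, then Hopf's lemma applies to $c-u$ just outside the inner sphere. If $f(c)>0$, it applies to $u-c$ just inside. Both cases contradict $\nabla u=0$. Hence all components are punctured balls. These balls are disjoint, and $f(u)\geq0$ at their centers because $U'<0$.

Suppose next that $r_2<\infty$ and $c=U(r_2)>0$. If $f(c)\geq0$, then Hopf's lemma for $u-c$ just inside the outer sphere gives a contradiction. So $f(u)<0$ in a neighborhood $V$ of this sphere. Then $V$ contains no center, and the noncritical points are dense in $V$. The balls that meet a smaller neighborhood have radii bounded below, so there are finitely many of them. Their closures must cover that neighborhood. This is impossible, since each of the other balls touches the sphere in at most one point. Therefore $r_2=\infty$ or $U(r_2)=0$, and the connected set $\Omega$ is $\{|x-z|<r_2\}$.
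\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T3} and \ref{T4}]
In Theorem \ref{T1}, center the ball at the origin. Then condition (a) of Proposition \ref{P5} holds for every $e$. In Theorem \ref{T4}, condition (b) holds by hypothesis. In Theorem \ref{T3}, $u$ and $f(u)$ are bounded, so $\nabla u$ is uniformly H\"older continuous by the interior estimates of \cite{To}. As $\nabla u\in L^p$, it tends to $0$ at infinity, and (b) holds with $\kappa=0$.

Proposition \ref{P6} therefore applies in all three cases. In Theorem \ref{T1}, the change of variables takes a ball to a ball, so it is orthogonal.
\end{proof}

For Theorem \ref{T2}, Proposition \ref{P5} provides the symmetry of the operator that the moving plane method requires. We then adapt the scheme of \cite{BeN,DS}.

\begin{proof}[Proof of Theorem \ref{T2}]
By affine invariance, we may assume (a) of Proposition \ref{P5}, so \eqref{refl} holds. By Hopf's lemma \cite[Proposition 3.2]{LM}, $\nabla u\neq0$ on $\partial\Omega$. Hence $Z=\{\nabla u=0\}$ is a compact subset of $\Omega$, and ${\rm dist}(\cdot,\partial\Omega)\leq Cu$. At a highest point of $\overline\Omega$ and at its mirror image, $\nabla u$ is a nonzero multiple of $e$. By \eqref{refl} and \eqref{mirror}, $R_e^Te$ is parallel to $e$, so $R_e$ is the orthogonal reflection. Thus $\Phi=H_u^p$ is even in its last variable.

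For $\mu\geq0$, let $\Sigma_\mu=\Omega\cap\{s>\mu\}$ and $u_\mu(y,s)=u(y,2\mu-s)$. Both $u$ and $u_\mu$ solve the equation in \eqref{aniso} in $\Sigma_\mu$. Let $\mu_0\geq0$ be the least number such that $u\leq u_\mu$ in $\Sigma_\mu$ for all $\mu\geq\mu_0$. Then $u_s\leq0$ in $\Sigma_{\mu_0}$. It suffices to prove that $\mu_0=0$, since the same argument applies to $-e$. Suppose that $\mu_0>0$.

We first show that $u<u_{\mu_0}$ on each component $O$ of $\Sigma_{\mu_0}\setminus Z$. The field $\sigma=\frac1p\nabla\Phi(\nabla u)$ is continuous and vanishes on $Z$. Since $f(u)$ is bounded and $\Phi$ has the ellipticity recalled in Section 2, $\sigma\in W^{1,2}_{\rm loc}(\Omega)$ by \cite[Theorem 1.1]{ACF}. If $\overline O$ did not meet $\partial\Omega\cap\{s>\mu_0\}$, then $\sigma\mathbf 1_O$ would be a Sobolev field in $\{s>\mu_0\}$ with divergence $-f(u)\mathbf 1_O$. For small $\varepsilon>0$ this would give
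\[
0<\int_Of(u)(s-\mu_0-\varepsilon)^+\,dx=\int_{O\cap\{s>\mu_0+\varepsilon\}}\sigma_n\,dx\leq0,
\]
because $\sigma_n$ has the sign of $u_s$. So $\overline O$ meets a component of $\partial\Omega\cap\{s>\mu_0\}$. As $Z$ stays away from $\partial\Omega$, it contains that component. At a highest point of the component, $e$ is transversal to $\partial\Omega$, so $u=0<u_{\mu_0}$ there. Hence $u\not\equiv u_{\mu_0}$ in $O$. At a contact point in $O$ the two gradients would be equal and nonzero, so $u_{\mu_0}-u\geq0$ would solve a uniformly elliptic linear equation with bounded coefficients nearby. By the strong maximum principle, the contact set is open and closed in $O$. It is therefore empty.

Now let $0<\mu<\mu_0$, and put
\[
w=(u-u_\mu)^+\mathbf 1_{\Sigma_\mu},\qquad\rho=(|\nabla u|+|\nabla u_\mu|)^{p-2},\qquad W=\int_\Omega\frac{w^2}u\,dx<\infty .
\]
The constants below do not depend on $\mu$. The hypotheses on $f$ give $f(\tau)-f(\tau')\leq C(\tau-\tau')/\tau$ for $0\leq\tau'<\tau\leq\max u$. Testing the two equations with $w$, we obtain
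\begin{equation}\label{cacc}
\int\rho|\nabla w|^2\,dx\leq CW .
\end{equation}
For small $\delta$, take a smooth $0\leq\psi\leq1$ that is supported in $\{|\nabla u|<\delta\}$ and equals $1$ near $Z$. On its support, $u$ and $f(u)$ are bounded below independently of $\delta$, and $|\sigma|^2\leq C\delta^{p-1}\rho$. Testing the equation of $u$ with $\psi^2w^2$ and using Young's inequality gives
\[
\int\psi^2w^2\,dx\leq C\delta^{p-1}\int\rho|\nabla w|^2\,dx+C_\delta\int_{\{\psi<1\}}w^2\,dx .
\]
By \eqref{cacc}, we can fix $\delta$ so that $W\leq C\int_{\{\psi<1\}}w^2/u\,dx$. Let $\vartheta\geq0$ be smooth, equal to $1$ on $\{\psi<1\}$ and to $0$ near $Z$. On its support, $\rho$ is bounded below. The Hardy and Poincar\'e inequalities and \eqref{cacc} yield
\[
W\leq C\Vert\vartheta w/u\Vert_2\Vert\vartheta w\Vert_2\leq C|\{\vartheta w>0\}|^{\frac1n}\Vert\nabla(\vartheta w)\Vert_2^2\leq C|\{\vartheta w>0\}|^{\frac1n}W .
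\]
Since $u<u_{\mu_0}$ in $\Sigma_{\mu_0}\setminus Z$, the measure on the right tends to $0$ as $\mu\uparrow\mu_0$. So $w=0$ for all $\mu$ close to $\mu_0$, contrary to the choice of $\mu_0$.
\end{proof}

\section{Proof of uniqueness and existence results}

Nonzero nonnegative weak solutions of \eqref{BN} in a smooth bounded domain are positive and belong to $C^1(\overline\Omega)$; see \cite[Section 3]{LM}. Also, $\lA(\bo)$ equals the first eigenvalue $\lambda_1$ of $\Delta_p$ in $\bo$; see \cite{HJM}.

\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
For Corollary \ref{C1}, we may assume that $\Omega$ is a ball. By Theorem \ref{T1}, every positive solution is a radial solution of $\Delta_pu=u^{q-1}+\lambda u^{p-1}$. Adimurthi and Yadava \cite{AY} proved that this Dirichlet problem has at most one positive radial solution when $\lambda\geq0$ and $p<q\leq p^*$. It is classical that it has no positive solution when $\lambda$ is at least the first eigenvalue; see \cite{GV}.

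In Corollary \ref{C2}, the function $f(\tau)=\tau^{q-1}-\tau^{p-1}$ satisfies \eqref{F} and is negative on $(0,1)$. By Theorem \ref{T3}, each solution is a volume preserving affine image of a radial ground state of $\Delta_pu=f(u)$. For $1<p<n$ and $p<q<p^*$, this ground state is unique by Serrin and Tang \cite{SeT}.
\end{proof}

The solutions in Theorem \ref{T5} are found by minimizing over functions and over a restricted class of norms, and then showing that the restriction is not active. Let $\mathcal L$ be the compact class of origin-symmetric convex bodies with $|L|=\omega_n$ and $\frac12\overline\bo\subset L\subset2\overline\bo$. Define
\[
J_\lambda(L,u)=\int\Phi_L(\nabla u)\,dx-\lambda\int|u|^p\,dx .
\]
Put $S=K_{n,p}^{-p}$ if $q=p^*$, and $S=\infty$ if $q<p^*$. The next proof uses the truncation argument of \cite[Section 4]{LM}.

\begin{propo}\label{P7}
Let $u_j\geq0$ be bounded in $W^{1,p}(\R^n)$, with $\Vert u_j\Vert_q=1$ and $u_j\to u$ in $L^p$. Let $L_j\to L$ in $\mathcal L$ and $\lambda_j\to\lambda$. Assume that, for some $c<S$,
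\[
\limsup_{j\to\infty}J_{\lambda_j}(L_j,u_j)\leq c\qquad\text{and}\qquad J_\lambda(L,u)\geq c\Vert u\Vert_q^p .
\]
Then $\Vert u\Vert_q=1$, $J_\lambda(L,u)=c$ and $\nabla u_j\to\nabla u$ in $L^p$.
\end{propo}

\begin{proof}
By interpolation, $u_j\to u$ in $L^r$ for $p\leq r<p^*$. So $\Vert u\Vert_q=1$ if $q<p^*$.

Let $q=p^*$, and split $u_j=\min\{u_j,h\}+(u_j-h)^+$. The gradient term of $J$ splits accordingly. By Proposition \ref{P1} and \eqref{ASob}, the second part contributes at least $S\Vert(u_j-h)^+\Vert_q^p$. Since $\tau^q-((\tau-h)^+)^q\leq C_h\tau^r$ with $r=\max\{p,q-1\}$, we have $\lim\Vert(u_j-h)^+\Vert_q^q\geq1-\Vert u\Vert_q^q$. We apply lower semicontinuity to the first part and let $h\to\infty$. This gives
\[
c\geq J_\lambda(L,u)+S\left(1-\Vert u\Vert_q^q\right)^{\frac pq}\geq c\Vert u\Vert_q^p+S\left(1-\Vert u\Vert_q^p\right),
\]
so again $\Vert u\Vert_q=1$.

In both cases, lower semicontinuity now gives $J_\lambda(L,u)=c$ and $\int\Phi_L(\nabla u_j)\to\int\Phi_L(\nabla u)$. The uniform convexity of $L^p(\R^n\times L)$ turns the weak convergence of the gradients into strong convergence.
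\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $c_\lambda$ be the infimum of $\E_p^p(u)-\lambda\Vert u\Vert_p^p$ over $u\in W^{1,p}_0(\bo)$ with $\Vert u\Vert_q=1$. By \cite[Section 4]{LM}, there is $\lambda_*\in[0,\lambda_1)$ such that $c_\lambda$ is attained and $0<c_\lambda<S$ for $\lambda_*<\lambda<\lambda_1$. One may take $\lambda_*=0$ if $q<p^*$ or $n\geq p^2$. By Theorem \ref{T1}, every nonnegative minimizer is radial, so it satisfies $L_u=\overline\bo$.

Fix $\lambda_0\in(\lambda_*,\lambda_1)$ and $a>0$ with $Ma^{-p}\lambda_1\leq\lambda_0$. Let $E_k$ be the centered ellipsoid with semiaxes $ak^{n-1},a/k,\dots,a/k$. By smoothing the radial function of $\bo\cup E_k$, we find a smooth star-shaped domain with
\[
\bo\cup E_k\subset\Omega_k\subset(1+1/k)(\bo\cup E_k).
\]
Affine invariance gives $\lA(\Omega_k)\leq\lA(E_k)=a^{-p}\lambda_1\leq\lambda_0/M$. The volumes $|\Omega_k|$ are bounded, so \eqref{ASob} gives $\lA(\Omega_k)\geq b$ for some $b>0$ independent of $k$. Let $I=[b,\lambda_0]$ if $\lambda_*=0$, and $I=\{\lambda_0\}$ otherwise. It suffices to show that, for large $k$, problem \eqref{BN} has a positive solution in $\Omega_k$ for every $\lambda\in I$.

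If not, then along a subsequence there are $\lambda_k\to\lambda$ in $I$ for which there is no such solution. Set
\[
m_k=\inf\{J_{\lambda_k}(L,u):\ L\in\mathcal L,\ u\in W^{1,p}_0(\Omega_k),\ \Vert u\Vert_q=1\}.
\]
Using $L=\overline\bo$ and a minimizer for $c_\lambda$, we get $\limsup m_k\leq c_\lambda<S$. For each large $k$, Rellich's theorem and Proposition \ref{P7} with $c=m_k$ show that $m_k$ is attained at some $(L_k,u_k)$ with $u_k\geq0$.

The sequence $u_k$ is bounded in $W^{1,p}(\R^n)$. In the region $|x_1|>1+1/k$, the sections of $\Omega_k$ orthogonal to the first axis have radius at most $2a/k$. The Poincar\'e inequality on these sections gives $\int_{\{|x|>r\}}u_k^p\,dx\to0$ for every $r>1$. So, along a further subsequence, $L_k\to L$ and $u_k\to u$ in $L^p(\R^n)$, with $u\in W^{1,p}_0(\bo)$. By Proposition \ref{P1},
\[
J_\lambda(L,u)\geq\E_p^p(u)-\lambda\Vert u\Vert_p^p\geq c_\lambda\Vert u\Vert_q^p .
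\]
Proposition \ref{P7} with $c=c_\lambda$ shows that $u$ is a minimizer for $c_\lambda$, that $\nabla u_k\to\nabla u$ in $L^p$, and that $m_k\to c_\lambda>0$.

It follows that $L_{u_k}\to L_u=\overline\bo$, so $L_{u_k}\in\mathcal L$ for large $k$. The minimality of $L_k$ and Proposition \ref{P1} then force $L_k=L_{u_k}$, that is, $\Phi_{L_k}=H_{u_k}^p$. The Euler-Lagrange equation of $u_k$ is therefore
\[
\DA u_k=m_ku_k^{q-1}+\lambda_ku_k^{p-1}.
\]
Hence $m_k^{1/(q-p)}u_k$ is a positive $C^1$ solution of \eqref{BN} in $\Omega_k$ with parameter $\lambda_k$, which is a contradiction.
\end{proof}

\end{document}
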